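# The Hanson–Toft conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson and Toft conjectured in 1987 that every edge-maximal $n$-vertex graph that is not Ramsey for $(K_{t_1},\dots,K_{t_k})$ has at least $(R-2)n-\binom{R-1}{2}$ edges, where $R$ is the Ramsey number. We disprove this for all but finitely many tuples with $k\ge2$ and all $t_i\ge3$. For two colours and $s\le t$, the correct coefficient of $n$ is $st+O(t)$. For triangles in $k$ colours it is $\Theta(k^2\log k)$. The same graphs disprove Song's minimum degree conjecture.

## 1. Introduction

Fix $k\ge2$ and $t_1,\dots,t_k\ge3$. Put
$$a_i=t_i-2,\qquad D=\sum_i a_i,\qquad t=\max_i t_i,\qquad R=R(t_1,\dots,t_k).$$
A *coloured graph* is a finite graph whose edges have colours in $[k]$. An *$i$-clique* is a vertex set all of whose pairs are edges of colour $i$. The colouring is *good* if, for every $i$, there is no $i$-clique of size $t_i$.

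A non-complete graph $G$ is *co-critical* if it has a good colouring but $G+e$ has none, for every non-edge $e$. Let $\operatorname{sat}(n)$ be the least number of edges in an $n$-vertex co-critical graph. For $n\ge R$, the join of $K_{R-2}$ with an independent set is co-critical.

**Conjecture (Hanson and Toft [10]).** For $n\ge R$, $\operatorname{sat}(n)=(R-2)n-\binom{R-1}{2}$.

### Previous results

Chen, Ferrara, Gould, Magnant and Schmitt [5] proved the conjecture for $(3,3)$ and $n\ge56$.

Song [3, 13] conjectured that every co-critical graph has minimum degree at least $R-2$. This holds for $(3,3)$ by Galluccio, Simonovits and Simonyi [8], and for $(3,4)$ by Casas-Rocha, Snyder and Song [3]. The best general lower bound on the minimum degree was $D+t-1$ [3].

In August 2026, Song [13] used Day's method [6] to show that the minimum degree conjecture implies $\operatorname{sat}(n)\ge(R-2)n-O(1)$. That paper records both conjectures as open. To our knowledge, no construction better than the join was known for any tuple.

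### New results

Call a labelling $\varphi:V(H)\to[k]$ of a coloured graph $H$ *proper* if no class $\varphi^{-1}(i)$ contains an $i$-clique of size $t_i-1$. When $H$ is good, proper labellings are exactly the ways to colour the edges from a new vertex to $H$ so that the colouring stays good.

Let $P$ be the least order of a good coloured graph with no proper labelling. For two colours, $P=(t_1-1)(t_2-1)$; see Section 7. When all $t_i=t$, Fox, Grinshpun, Liebenau, Person and Szabó [7] proved that $P=s_k(K_t)$. This is the least minimum degree of a minimal $k$-colour Ramsey graph for $K_t$, introduced for $k=2$ by Burr, Erdős and Lovász [2].

We show that the answer is governed by $P$ rather than $R$.

**Theorem 1.** For every tuple there is an integer $\eta\le 40ktD$ such that
$$(P-1)n-O(1)\le\operatorname{sat}(n)\le(P-1+\eta)n+O(1),$$
where the $O(1)$ terms depend only on the tuple. For all large $n$, the least minimum degree of an $n$-vertex co-critical graph lies between $P-1$ and $P-1+\eta$.

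Moreover, if $k=2$ or $t\le4\min_i t_i$, one can take $\eta\le\kappa_kt$, where $\kappa_k$ depends only on $k$.

**Corollary 2.** Let $d$ be any limit point of $\operatorname{sat}(n)/n$.

1. For two colours $(s,t)$ with $3\le s\le t$, we have $d=st+O(t)$, with an absolute implied constant.
2. If all $t_i=t$, then $d=(1+o(1))s_k(K_t)$ when one of $k,t$ is fixed and the other tends to infinity. For triangles, $d=\Theta(k^2\log k)$.
3. For each $\varepsilon>0$, all but finitely many tuples satisfy $P-1+\eta<\varepsilon R$. Hence both conjectures fail for all but finitely many tuples.
4. Both conjectures fail for $(t,t)$ with $t\ge36$, and for triangles with $k\ge10$ colours.

We do not determine the exact coefficient or the smallest tuple for which the conjectures fail.

### The idea

Our construction has a parallel in the analysis of $K_s$-saturated graphs by Chakraborti and Loh [4]. They separate the edges that can take part in a clique witnessing saturation from the remaining, inert edges. The witnesses for a typical low-degree vertex lie in a small set, and all its non-neighbours must attach to that set. They then show that such a vertex has no inert edges, which determines the graph.

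With several colours, edges that are not needed for witnesses become useful, because they can force the colours of other edges. Our low-degree vertices have neighbourhood $X\cup Y$. The set $X$ holds the witnesses, and the $P-1$ edges to $Y$ force the colours of the edges to $X$.

The colouring of $X\cup Y$ must itself be forced. Ordinary signal senders [2] do not suffice, since every vertex of the forcing gadget must also attach to $X$ by edges of forced colours. Most of the paper constructs a gadget with this property.

## 2. The lower bound

Let $G$ be co-critical on $n\ge P$ vertices. Fix a good colouring and put $\delta=P-1$.

Suppose a vertex $u$ has degree less than $\delta$, and let $w$ be a non-neighbour. The coloured graph on $N(u)\cup\{w\}$ has fewer than $P$ vertices, so it has a proper labelling. Recolouring the edges at $u$ accordingly gives a good colouring of $G+uw$, a contradiction. So $G$ has minimum degree at least $\delta$.

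The passage from minimum degree to edge count is due to Day [6] and, in the coloured setting, Song [13]. We include a short proof that localises witnesses as in [4]. Write $N_i$ for neighbourhoods in colour $i$. For each non-edge $xy$ and each $i$, the set $N_i(x)\cap N_i(y)$ contains an $i$-clique of size $a_i$.

**Claim.** Let $v_1y_1,\dots,v_my_m$ be disjoint edges, and let $T_1,\dots,T_m$ be vertex sets. Suppose that $\deg v_j\le K$, $|T_j|\le K$ and $N(y_j)\cap N(v_h)\subseteq T_j$ for all $j,h$. Then $m$ is bounded in terms of $K$ and $k$.

*Proof.* Put $U_j=\{v_j\}\cup N(v_j)\cup T_j$. If $m$ is large, the Erdős–Rado sunflower lemma and pigeonholing give $2K+2$ indices such that:

- all pairwise intersections of the $U_j$ equal one set $Z$;
- all edges $v_jy_j$ have the same colour $i$;
- all sets $N_i(v_j)\cap Z$ are equal.

Since $|Z|\le 2K+1$, one of these indices has $y_j\notin Z$. Let $h$ be another. Then $y_j\notin U_h$, so $v_hy_j$ is a non-edge. Its witness clique in colour $i$ lies in $T_j\cap U_h\subseteq Z$, and hence in $N_i(v_j)$. Together with $v_j$ and $y_j$ it forms an $i$-clique of size $t_i$, a contradiction. ∎

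Let $L$ be the set of vertices of degree less than $2\delta$. The claim with $T_j=N(y_j)$ bounds the size of a matching in $G[L]$. Hence the set $L_0$ of isolated vertices of $G[L]$ satisfies $|L\setminus L_0|=O(1)$.

Let $B$ consist of the vertices outside $L_0$ with fewer than $2\delta$ neighbours outside $L_0$. Each vertex of $B\setminus L$ has a neighbour in $L_0$. So there is a matching of size at least $|B\setminus L|/(2\delta)$ between $L_0$ and $B\setminus L$. The claim with $T_j=N(y_j)\setminus L_0$ gives $|B|=O(1)$. Counting the edges that meet $L_0$ and the remaining edges separately,
$$e(G)\ge\delta|L_0|+\delta(n-|L_0|-|B|)=\delta n-O(1).$$

## 3. Frames

A *frame* consists of a coloured graph $X$ and a set $\Omega$ of *types*, as follows.

- $X$ is the disjoint union of graphs $X_1,\dots,X_k$. All edges of $X_i$ have colour $i$, and $X_i$ has no clique of size $a_i+1$.
- Each type is a tuple $\tau=(\tau^1,\dots,\tau^k)$, where $\tau^i$ is a clique of size $a_i$ in $X_i$. We say that $\tau$ *contains* the vertices of these cliques.

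A coloured graph whose vertices are distinct types is *valid* if every nonempty $i$-clique $Q$ satisfies
$$|Q|+\Big|\bigcap_{\tau\in Q}\tau^i\Big|\le a_i+1. \tag{1}$$
Equivalently, adding $X$ and joining each $\tau$ to each $\tau^i$ in colour $i$ gives a good coloured graph. Colour $i$ is *available* for a pair $\sigma,\tau$ if $\sigma^i\ne\tau^i$.

A set $T$ of types is *$i$-loose* if each $Q\subseteq T$ with $|Q|\ge2$ satisfies
$$\bigcap_{\tau\in Q}\tau^i=\emptyset\qquad\text{or}\qquad |Q|+\Big|\bigcap_{\tau\in Q}\tau^i\Big|\le a_i.$$
Colour $i$ is available for every pair in such a set. Two facts about an $i$-loose set $T$ follow directly from (1).

- **(L1)** If $|T|\le a_i+1$, the complete graph on $T$ in colour $i$ is valid.
- **(L2)** If $|T|\le a_i$ and $\sigma^i\ne\tau^i$ for all $\tau\in T$, the complete graph on $T\cup\{\sigma\}$ in colour $i$ is valid.

A nonempty set $\Sigma\subseteq\Omega$ is *rich* if it has the following two properties.

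- **(R1)** Each vertex of $X$ is contained in at most $|\Sigma|/10$ members of $\Sigma$.
- **(R2)** Each subset of $\Sigma$ of size at least $|\Sigma|/(10k)$ contains, for every $i$, an $i$-loose set of size $a_i+1$.

A *rule* assigns to each unordered pair of distinct types $\sigma,\tau$ a map $f_{\sigma\tau}$ from their available colours to $[k]$. One should think of it as an instruction for recolouring edges. An *$\ell$-configuration* is a valid complete coloured graph on a set of types, with colouring $\chi$, such that $f_{\sigma\tau}(\chi(\sigma\tau))=\ell$ on every edge. The rule is *safe* if, for every $\ell$, there is no $\ell$-configuration with $t_\ell$ vertices.

A permutation $\pi$ of $[k]$ is *admissible* if $t_{\pi(i)}=t_i$ for all $i$. A frame is *rigid* if for every safe rule there are a rich set $\Sigma$ and an admissible $\pi$ such that
$$f_{\sigma\tau}(i)=\pi(i)\quad\text{for all distinct }\sigma,\tau\in\Sigma\text{ and all available }i.$$

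The upper bounds in Theorem 1 follow from the next three propositions, with $\eta=|X|$.

**Proposition 3.** Given a rigid frame, for every large $n$ there is an $n$-vertex co-critical graph in which all but $O(1)$ vertices have degree $P-1+|X|$ and are pairwise non-adjacent.

**Proposition 4.** There is always a rigid frame with $|X|=40ktD$.

**Proposition 5.** If $k=2$ or $t\le4\min_i t_i$, there is a rigid frame with $|X|\le\kappa_kt$.

## 4. Proof of Proposition 3

### 4.1 The common neighbourhood

Let $H$ be a good coloured graph on $P$ vertices with no proper labelling. Choose $z\in V(H)$ and put $Y=H-z$. Form $S$ from the disjoint union of $X$ and $Y$ as follows: whenever $zy$ has colour $j$, join $y$ in colour $j$ to all of $X\setminus X_j$. Then $|S|=P-1+|X|$, and
$$\text{no edge of colour } i \text{ joins } X_i \text{ to } S\setminus X_i. \tag{2}$$
In colour $j$, the vertices of $X\setminus X_j$ are pairwise non-adjacent copies of $z$. Hence $S$ is good.

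**Lemma 6.** The graph $S$ has a proper labelling, and every proper labelling gives label $i$ to all of $X_i$.

*Proof.* By minimality of $P$, the graph $Y$ has a proper labelling. By (2), it remains proper when each $X_i$ is labelled $i$.

Suppose a proper labelling of $S$ gives some $x\in X_i$ a label $j\ne i$. The vertices $x$ and $z$ have the same $j$-neighbours in $Y$. Keeping the labels on $Y$ and labelling $z$ by $j$ therefore gives a proper labelling of $H$, a contradiction. ∎

### 4.2 Forcing the colouring

An *attachment* consists of a type $\tau$ and a way of joining one new vertex to $S$ such that:

- the vertex is joined to $\tau^i$ in colour $i$, for each $i$;
- it has at most two further coloured edges to $S$;
- the resulting coloured graph is good.

Let $\mathcal A$ be the finite set of attachments. Form $C$ from $S$ by adding, for each $\alpha\in\mathcal A$, a *root* $r_\alpha$ with attachment $\alpha$. The roots are pairwise non-adjacent, so $C$ is good.

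An *extension* is a good coloured graph containing $C$ as an induced coloured subgraph, in which each vertex outside $C$ is assigned an attachment describing its edges to $S$.

**Lemma 7.** There is an extension $A$, with colouring $\chi$, such that every good colouring of the underlying graph of $A$ agrees on $C$ with $\pi\circ\chi$ for some admissible $\pi$.

We use the following theorem. A relational structure is *irreducible* if every two distinct elements occur together in a tuple of some relation.

**Theorem (Nešetřil and Rödl [12]).** Fix a finite relational language and a family of finite irreducible structures. Let $\mathcal K$ be the class of finite structures containing no induced copy of a member of the family, equipped with arbitrary linear orders. For all $F,B\in\mathcal K$ and $r\ge1$, there is $A\in\mathcal K$ such that, for every $r$-colouring of the induced ordered copies of $F$ in $A$, some induced ordered copy of $B$ has all its copies of $F$ in one colour.

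By iteration, finitely many structures $F$ can be treated at once.

*Proof of Lemma 7.* The *profile* of a vertex outside $C$ is its attachment together with its coloured neighbourhood in $C$. Regard the part of an extension outside $C$ as a structure with a unary relation for each profile and a binary relation for each colour. These structures form a class defined by forbidden irreducible structures. Indeed, the encoding conditions concern single vertices and related pairs, and any failure of goodness is witnessed by a clique.

Up to isomorphism, there are finitely many extensions in which the vertices outside $C$ have distinct profiles. Glue all of them along $C$ to obtain an extension $B$. Order the profiles, and order $B-C$ consistently with this order. Apply the theorem to $B-C$, for all one-vertex and two-vertex structures, with $k^{|C|}$ colours. Let $A$ be the resulting extension.

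Let $\psi$ be a good colouring of the underlying graph of $A$. Colour each vertex outside $C$ by the list of $\psi$-colours of its edges to $C$, and colour each edge outside $C$ by $\psi$. We obtain a copy of $B$, with $C$ fixed pointwise, and functions $f,g$ such that in this copy:

- an edge of $\chi$-colour $i$ between profiles $x,y$ has $\psi$-colour $f_{xy}(i)$;
- an edge from profile $x$ to $c\in C$ has $\psi$-colour $g(x,c)$.

By the choice of $B$, we have the following.

> $(*)$ Every extension with distinct profiles remains good when it is recoloured using $\psi$ on $C$ and $f,g$ elsewhere.

Identify each type $\tau$ with its *plain* profile, which has only the required edges to the cliques $\tau^i$. By $(*)$, the restriction of $f$ to plain profiles is a safe rule. Rigidity gives $\Sigma$ and $\pi$. Replacing $\psi$ by the good colouring $\pi^{-1}\circ\psi$, we may assume that $\pi$ is the identity. Put $N=|\Sigma|$.

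Suppose that some edge $cc'$ of $C$ has $\psi(cc')=\ell\ne\chi(cc')$. We will contradict $(*)$.

Delete from $\Sigma$ all types containing $c$ or $c'$. If one of $c,c'$ is a root, also delete each $\tau$ for which that root is joined to all of $\tau^\ell$ in $\chi$-colour $\ell$. Such a $\tau^\ell$ either equals the root's own $\ell$th clique or contains one of its at most two further neighbours. By (R1), this deletes at most $3N/10$ types. At most one of $c,c'$ is a root, so the remaining set $\Sigma_0$ has size at least $6N/10$.

For $\tau\in\Sigma_0$, obtain the *starred* profile $\tau^*$ from the plain one by adding edges of colour $\ell$ to $c$ and $c'$. Call a coloured graph on a subset of $\Sigma_0$, with some vertices starred, *permitted* if it is valid and every $\ell$-clique $Q$ of at least two starred vertices satisfies
$$|Q|+\Big|\bigcap_{\tau\in Q}\tau^\ell\Big|\le a_\ell. \tag{3}$$

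A permitted graph defines an extension. To see this, note that by validity we need only check monochromatic cliques that use an added edge. Such a clique has colour $\ell$ and contains exactly one of $c,c'$, say $c$. Its vertices outside $C$ form a starred set $Q$, and its other vertices besides $c$ lie in $\bigcap_{\tau\in Q}\tau^\ell$. If $|Q|\ge2$, then (3) bounds its size by $t_\ell-1$. If $Q=\{\tau^*\}$, size $t_\ell$ would require $c$ to be joined to all of $\tau^\ell$ in colour $\ell$. This is impossible for $c\in X_\ell$ by the definition of a frame, for other $c\in S$ by (2), and for a root by the choice of $\Sigma_0$.

Thus $(*)$ applies to all permitted graphs. We use it four times.

**Step 1.** Fix $\sigma\in\Sigma_0$. Call $\tau\in\Sigma_0\setminus\{\sigma\}$ *bad for $\sigma$* if $f_{\sigma^*\tau}(i)\ne i$ for some available $i$. *Fewer than $N/10$ types are bad for $\sigma$.*

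Otherwise, there are a colour $j$ and at least $N/(10k)$ types $\tau$ having an available colour $i_\tau\ne j$ with $f_{\sigma^*\tau}(i_\tau)=j$. By (R2), choose among them a $j$-loose set $T$ of size $a_j+1$. Colour the pairs of $T$ with $j$, and join $\sigma^*$ to each $\tau\in T$ in colour $i_\tau$. No monochromatic triangle of this graph contains $\sigma^*$, so the graph is permitted by (L1). After recolouring it is a $j$-clique of size $t_j$, contradicting $(*)$.

**Step 2.** *If a single edge $\sigma^*\rho^*$ of colour $i$ is permitted, then $f_{\sigma^*\rho^*}(i)=i$.*

Suppose the value is $j\ne i$. Discard from $\Sigma_0$ the types bad for $\sigma$ or $\rho$, and those with $\tau^j\in\{\sigma^j,\rho^j\}$. By Step 1 and (R1), at least $2N/10$ remain. Choose among them a $j$-loose set $T$ of size $a_j$. On $T\cup\{\sigma^*,\rho^*\}$, give $\sigma^*\rho^*$ colour $i$ and all other pairs colour $j$. This graph is permitted by (L2). After recolouring it is a $j$-clique of size $t_j$, a contradiction.

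**Step 3.** *Fewer than $N/10$ types $\tau\in\Sigma_0$ have $g(\tau^*,c)\ne\ell$, and likewise for $c'$.*

Otherwise, for some $j\ne\ell$, there is a $j$-loose set $T\subseteq\Sigma_0$ of size $a_j+1$ with $g(\tau^*,c)=j$ throughout. Star all of $T$ and colour its pairs with $j$. This graph is permitted. By Step 2, after recolouring it forms with $c$ a $j$-clique of size $t_j$, a contradiction.

**Step 4.** At least $4N/10$ types of $\Sigma_0$ satisfy $g(\tau^*,c)=g(\tau^*,c')=\ell$. Choose among them an $\ell$-loose set $T$ of size $a_\ell$. Star all of $T$ and colour its pairs with $\ell$. Looseness and $|T|=a_\ell$ give (3), so this graph is permitted. After recolouring it forms with $c,c'$ an $\ell$-clique of size $t_\ell$. This contradiction proves the lemma. ∎

### 4.3 Making every vertex a root

Lemma 7 controls the edges from the roots to $S$, but not those from the other vertices of $A$. We remedy this by gluing copies of $A$ along a finite group of large girth, a standard covering device.

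**Lemma 8.** There is a good coloured graph $G_0\supseteq S$ in which every vertex outside $S$ is a root of a copy of $A$ that fixes $S$ pointwise.

*Proof.* Put $V=V(A)\setminus S$, and let $\alpha(v)$ be the attachment of $v\in V$. Free groups are residually finite. So there are a finite group $\Gamma$ and elements $\gamma_v$, for $v\in V$, that satisfy no nonempty reduced relation of length at most six.

For $g\in\Gamma$, define an injection $\iota_g:V(A)\to S\cup(\mathcal A\times\Gamma)$ by fixing $S$ and setting
$$\iota_g(v)=(\alpha(v),g\gamma_v)\qquad(v\in V).$$
Let $G_0$ be the union of the coloured graphs $\iota_g(A)$. All copies containing a vertex $(\alpha,h)$ agree on its edges to $S$. That vertex is the image of $r_\alpha$ when $g=h\gamma_{r_\alpha}^{-1}$.

Two distinct copies share at most one vertex outside $S$. Indeed, two shared vertices would give equations $g\gamma_v=h\gamma_w$ and $g\gamma_{v'}=h\gamma_{w'}$, and hence the reduced relation
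$$\gamma_v\gamma_w^{-1}\gamma_{w'}\gamma_{v'}^{-1}=1.$$
In particular, the colouring is well defined.

Similarly, a triangle outside $S$ with edges in three distinct copies would give a reduced relation of length six. If two edges of such a triangle lie in one copy, so does the third, by the previous paragraph. It follows that every clique of $G_0$ lies in a single copy of $A$. Hence $G_0$ is good. ∎

### 4.4 Completing the construction

Add to $G_0$ an independent set $U$ of $n-|V(G_0)|\ge2$ vertices, each with neighbourhood $S$. Call the underlying graph $G_1$. It has a good colouring by Lemma 6.

We claim that $G_1+uw$ has no good colouring whenever $uw$ is a non-edge with $u\in U$. Suppose $\psi$ is one. Choose a copy of $A$ in which $w$ is a root, or any copy if $w\in U$. By Lemma 7, after an admissible permutation of colours, $\psi$ equals $\chi$ on the corresponding copy of $C$.

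The colours of the edges from $u$ to $S$ form a proper labelling. By Lemma 6, $u$ is joined to all of $X_i$ in colour $i$, for every $i$. The same holds for $w$ if $w\in U$. If $w$ is a root of type $\tau$, it is joined to $\tau^i$ in colour $i$. In either case, for $i=\psi(uw)$, the vertices $u,w$ lie in an $i$-clique of size $t_i$. This proves the claim.

Now add edges inside $V(G_0)$ one at a time, as long as some good colouring exists. By the claim, the final graph is co-critical. The vertices of $U$ still have neighbourhood $S$. This proves Proposition 3. ∎

## 5. Proof of Proposition 4

Put $\lambda=5kt$ and $q=8\lambda$. Let $X_i$ be the complete $a_i$-partite graph with parts of size $q$, and use all possible types. Thus $|X|=qD$ and $\Omega=[q]^D$.

The coordinates are divided into blocks of sizes $a_1,\dots,a_k$. Write $i(p)$ for the block of coordinate $p$. Condition (1) says that each $i$-clique $Q$ is non-constant on at least $|Q|-1$ coordinates of block $i$.

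Fix a safe rule. For nonempty $W\subseteq\Omega$, let $\omega_\ell(W)$ be the largest order of an $\ell$-configuration within $W$, and put
$$\Phi(W)=\sum_\ell(\omega_\ell(W)-1).$$
For types $v,w$, let
$$\Delta_\ell(v,w)=\{p:\ v_p\ne w_p,\ f_{vw}(i(p))=\ell\}.$$

**Lemma 9.** If $K$ carries an $\ell$-configuration and $|\Delta_\ell(v,w)|\ge|K|$ for all $w\in K$, then $K\cup\{v\}$ carries an $\ell$-configuration of order $|K|+1$.

*Proof.* Choose distinct coordinates $p_w\in\Delta_\ell(v,w)$, and give $vw$ colour $i(p_w)$. An $i$-clique $Q\cup\{v\}$ with $Q\subseteq K$ is non-constant on the $|Q|$ coordinates $p_w$, $w\in Q$. These all lie in block $i$, so the colouring is valid. ∎

**Lemma 10.** If a nonempty set $W$ lies in a subcube with $d$ free coordinates, then
$$|W|\le q^d\lambda^{\Phi(W)-d}.$$

*Proof.* We use induction on $d$, and for fixed $d$ on $\Phi(W)$. Put $b=d-\Phi(W)$. The claim is trivial if $b\le0$. Suppose that $b\ge1$ and $|W|>q^d\lambda^{-b}$.

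For a free coordinate $p$, let $\mu_p$ be the distribution of $w_p$ for uniform $w\in W$. By induction on $d$, each slice $w_p=x$ contains at most $q^{d-1}\lambda^{1-b}$ points of $W$. Hence $\mu_p(x)\le\lambda/q$.

Let $h(y)=y\ln y-y+1$. The ratio
$$\frac{h(y)}{(y-1)^2}=\int_0^1\frac{1-\theta}{1+\theta(y-1)}\,d\theta$$
is decreasing in $y$. At $y=\lambda$ it is at least $\ln\lambda/(2\lambda)$, because $\ln\lambda\ge2$. Apply this with $y=q\mu_p(x)\le\lambda$ and sum over $x$. Writing $\mathrm H$ for entropy with natural logarithms, we get
$$\sum_x\mu_p(x)^2\le\frac1q+\frac{2\lambda}{q\ln\lambda}\big(\ln q-\mathrm H(\mu_p)\big).$$
By subadditivity of entropy,
$$\sum_p\big(\ln q-\mathrm H(\mu_p)\big)\le\ln\frac{q^d}{|W|}<b\ln\lambda.$$
So the expected number of free coordinates on which two independent uniform points of $W$ agree is at most
$$\frac dq+\frac{2\lambda b}{q}\le\frac b2.$$

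By Markov's inequality, there is $v\in W$ such that at least half of the points $w\in W$ differ from $v$ in more than $d-b=\Phi(W)$ coordinates. For each such $w$, some $\ell$ satisfies $|\Delta_\ell(v,w)|\ge\omega_\ell(W)$. One value of $\ell$ works throughout a set $W'\subseteq W$ with $|W'|\ge|W|/(2k)$.

Lemma 9 gives $\omega_\ell(W')<\omega_\ell(W)$, so $\Phi(W')<\Phi(W)$. By induction,
$$|W|\le2k\,q^d\lambda^{-b-1}\le q^d\lambda^{-b},$$
a contradiction. ∎

For a type $v$, let $B_\ell(v)=\{w:|\Delta_\ell(v,w)|\ge a_\ell+1\}$. Safety gives $\omega_j(\Omega)\le a_j+1$ for every $j$. If $B_\ell(v)$ is nonempty, Lemma 9 gives $\omega_\ell(B_\ell(v))\le a_\ell$, and so $\Phi(B_\ell(v))\le D-1$. By Lemma 10,
$$|B_\ell(v)|\le q^D/\lambda. \tag{4}$$

Call two types *disjoint* if they differ in every coordinate. Call a disjoint pair *regular* if its map $f$ is an admissible permutation. If $v,w$ are disjoint and $w\notin\bigcup_\ell B_\ell(v)$, then
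$$\sum_{i:\,f_{vw}(i)=\ell}a_i\le a_\ell\qquad\text{for all }\ell.$$
Both sides sum over $\ell$ to $D$, so equality holds throughout. Thus $f_{vw}$ is surjective, and it is an admissible permutation. By (4), a uniformly random disjoint pair is irregular with probability at most $(k/\lambda)/(1-D/q)$.

Choose $q$ pairwise disjoint types by taking an independent uniform permutation of $[q]$ in each coordinate. The graph of irregular pairs among them has expected average degree at most $8k/(1-D/q)<9k$. Hence there is a set $\Sigma$ of at least $q/2=20kt$ pairwise disjoint types, each in at most $18k$ irregular pairs within $\Sigma$.

Every subset of $\Sigma$ is loose in every colour, and each vertex of $X$ lies in at most one member. So $\Sigma$ is rich. A coloured graph on $\Sigma$ is valid exactly when it is good. Since $t(18k+1)<20kt$, any set of at most $t$ members has a common neighbour in the graph of regular pairs on $\Sigma$.

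Fix a regular triangle and a colour $\ell$. Extend the triangle to a regular clique of size $t_\ell$, and colour each pair $vw$ by $f_{vw}^{-1}(\ell)$. By safety, this colouring is not good. Every colour $i$ used has $t_i=t_\ell$, so the whole clique is monochromatic. As $\ell$ was arbitrary, the three edges of the triangle carry the same permutation.

Two regular edges $vw,vw'$ also carry the same permutation, as one sees by taking a common neighbour of $v,w,w'$. The graph of regular pairs is connected, so all its edges carry one permutation $\pi$.

Finally, suppose $f_{vw}(i)=\ell\ne\pi(i)$ for some $v,w\in\Sigma$. Add $a_\ell$ further members of $\Sigma$ so that all pairs other than $vw$ are regular. Give $vw$ colour $i$, and all other pairs colour $\pi^{-1}(\ell)\neq i$. This is an $\ell$-configuration of order $t_\ell$, a contradiction. The frame is rigid. ∎

## 6. Proof of Proposition 5

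Let $X_i$ consist of $M$ disjoint copies of the complete $a_i$-partite graph with parts of size $q$. Here $M$ and $q$ will depend only on $k$, so $|X|=MqD\le Mqkt$.

A word in $[q]^a$ agrees in more than $a/2$ places with at most $2^aq^{a/2}$ words. By the greedy Gilbert–Varshamov argument, each copy in $X_i$ therefore has a family of at least $(\sqrt q/2)^{a_i}$ cliques of size $a_i$, any two sharing at most $\lfloor a_i/2\rfloor$ vertices. Fix such families. All types below use only these *code cliques*. Consequently:

- **(L3)** A set of types with distinct $i$th cliques, at most $\lceil a_i/2\rceil$ of them in each copy, is $i$-loose.

A *group* is a set of types all of whose cliques lie in copies with one index $h\in[M]$. Different groups use different indices.

**Lemma 11.** Let $\Sigma$ be a union of $40k$ groups, each of size $m$. Suppose that, for each $i$, any $m/(20k)$ members of a group have at least $a_i$ distinct $i$th cliques. Then $\Sigma$ is rich.

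*Proof.* Property (R1) is immediate. Consider a subset of size at least $|\Sigma|/(10k)=4m$. Groups contributing fewer than $m/(20k)$ members contribute less than $2m$ in total. So at least three groups contribute at least $m/(20k)$ members each. From each of three such groups take $\lceil a_i/2\rceil$ of these members with distinct $i$th cliques. Now use (L3) and $3\lceil a_i/2\rceil\ge a_i+1$. ∎

### 6.1 The case $t\le4\min_i t_i$

For $t<100$, Proposition 4 suffices. Assume $t\ge100$. Then $a_i\ge t/5$, and $b=\lceil t/10\rceil$ satisfies $10\le b\le\lceil a_i/2\rceil$ for all $i$.

We need a standard multipartite Ramsey statement. *For all $M,r$ there is $K$ with the following property. If all pairs in a union of $M$ disjoint sets of size at least $K^m$ are $r$-coloured, then the sets have subsets of size $m$ on whose union the colour of a pair depends only on which sets contain its ends.*

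To prove it, choose $r^Mm$ vertices successively from the first set, then from the second, and so on. After each choice, remove the chosen vertex and shrink every set to its largest monochromatic neighbourhood of that vertex. Each of the $Mr^Mm$ choices costs a factor of at most $2r$ in each set and records a vector in $[r]^M$. From each set keep $m$ chosen vertices with the same vector.

Let $\Omega$ consist of $M$ groups, each of size at least $(\sqrt q/2)^{t/5}$, with no clique used twice. All colours are then available for all pairs. Fix a safe rule, and colour pairs by their maps $f_{\sigma\tau}$, using $r=k^k$ colours.

Apply the multipartite statement with $m=20kt$. Then apply pigeonholing and Ramsey's theorem to the groups. If first $M$ and then $q$ are large enough in terms of $k$, we obtain $40k$ groups of size $m$ with one map $f_0$ inside groups and one map $f_1$ between groups. Their union $\Sigma$ is rich by Lemma 11.

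Suppose $f_0(i)=f_0(j)=\ell$ with $i\ne j$. Split $t_\ell$ types of one group into ten parts of size at most $b$. Use colour $i$ inside parts and $j$ between parts. Monochromatic cliques have size at most $b$, so the colouring is valid by (L3) and (L1). This contradicts safety. Hence $f_0$ is a permutation.

Now fix $i$, and put $\ell=f_1(i)$ and $j=f_0^{-1}(\ell)$. Take $t_\ell$ types from ten groups, at most $b$ from each. This set is loose in every colour. Use colour $j$ inside groups and $i$ between groups. If $i\ne j$, or if $i=j$ and $t_\ell<t_i$, the colouring is valid by (L1), contradicting safety.

Thus $f_1=f_0$, and $t_{f_0(i)}\ge t_i$ for every $i$. Since $f_0$ is a permutation, it is admissible. The frame is rigid.

### 6.2 The case $k=2$, $t_1=s$, $t_2=t>4s$

Call colour 1 red and colour 2 blue. Take $M=80$ and $m=40s\lceil t/s\rceil\le50t$. For each $h\in[80]$ make $m$ *slots*, so there are $N=80m\le4000t$ slots in all.

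Assign $40s$ distinct red code cliques of copy $h$ to the slots of index $h$, using each $\lceil t/s\rceil$ times. For each such slot make a *reservoir* of $2^{N+10t}$ types. These have the assigned red clique, and blue code cliques in copy $h$. No blue clique is used twice. A sufficiently large absolute constant $q$ makes all these choices possible. Let $\Omega$ be the union of the reservoirs.

By Lemma 11, any set consisting of one type from each reservoir is rich. Fix a safe rule.

**Claim A.** Any $2^{5t}$ types in one reservoir include $4t$ types with $f(2)=2$ on all pairs.

Otherwise, since $R(s,4t)\le2^{5t}$, they include $s$ types with $f(2)=1$ on all pairs. Colouring these pairs blue is valid by (L3) and (L1), as $s\le\lceil a_2/2\rceil$. This contradicts safety.

Call a pair from different reservoirs *wrong* if red is available and $f(1)=2$.

**Claim B.** Let $W$ be a subset of a reservoir with $|W|\ge2^{10t}$. In any other reservoir, fewer than $2^{5t}$ types form wrong pairs with at least half of $W$.

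Otherwise, Claim A gives a set $T$ of $4t$ such types with $f(2)=2$ on all pairs. A member of $W$ has on average at least $2t$ wrong partners in $T$. So at least a third of $W$ has at least $t$ wrong partners in $T$. Hence some $t$-subset $T'\subseteq T$ has at least $|W|/(3\cdot2^{4t})\ge2^{5t}$ common wrong partners in $W$. Apply Claim A to these partners to obtain a set $T''$.

Take $\lceil t/2\rceil$ types from $T'$ and $\lfloor t/2\rfloor$ from $T''$. Colour the pairs inside the two parts blue, and those between them red. There is no red triangle. Blue cliques satisfy (1) because $\lceil t/2\rceil+\lfloor a_2/2\rfloor=a_2+1$. This is a 2-configuration of order $t$, a contradiction. Claim B follows.

Now process the reservoirs in order. From the current one, choose a type that forms wrong pairs with less than half of each later reservoir. Then delete its wrong partners from the later reservoirs. Every unprocessed reservoir keeps at least $2^{10t}>N2^{5t}$ types, so Claim B always allows a choice. The chosen types form a rich set $\Sigma$ on which $f(1)=1$ whenever red is available.

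Suppose $f_{\sigma\rho}(2)=1$ for some $\sigma,\rho\in\Sigma$. By (R1) and (R2), there is a 1-loose set $T\subseteq\Sigma$ of size $s-2$ whose red cliques differ from $\sigma^1$ and $\rho^1$. On $T\cup\{\sigma,\rho\}$, colour $\sigma\rho$ blue and all other pairs red. By (L2), this is a 1-configuration of order $s$, a contradiction.

So the rule is the identity on $\Sigma$, and the frame is rigid. This completes the proofs of Proposition 5 and Theorem 1. ∎

## 7. Proof of Corollary 2

We first recall elementary bounds on $P$; compare [2, 7]. We have
$$P\le\prod_i(t_i-1). \tag{5}$$
Indeed, colour each pair of points of $\prod_i[t_i-1]$ by the first coordinate in which they differ. This colouring is good. In a proper labelling, one of the $t_1-1$ classes defined by the first coordinate must avoid label 1. Within that class, one class defined by the second coordinate must avoid label 2. Continuing, we reach a vertex with no possible label.

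For $k=2$, equality holds in (5). In a coloured graph with fewer than $(t_1-1)(t_2-1)$ vertices, take a maximal family of disjoint 1-cliques of size $t_1-1$. It has at most $t_2-2$ members. Label their vertices 2 and all other vertices 1. This labelling is proper.

**Part 1** now follows from Theorem 1.

**Part 2.** Here $P=s_k(K_t)$ by [7]. For fixed $k$, we have $P\ge(t-1)^2$ by the labelling just given, while $\eta=O(t)$. For fixed $t$, we have $P=\Omega(k^2\log k/\log\log k)$ by [7], while $\eta=O(k^2)$. Finally, $s_k(K_3)=\Theta(k^2\log k)$, by the lower bound in [7] and the upper bound of Guo and Warnke [9].

**Part 3.** We show that $P=o(R)$ and $\eta=o(R)$ as $k+t\to\infty$. We use the standard product colouring, which shows that $R-1$ is supermultiplicative under concatenation of lists of clique sizes.

Put $F(x,y)=R(x+1,y+1)-1$. Joining two colourings in a single colour shows that $F$ is superadditive in each variable. Also $F(x,y)\ge xy$ and $F(2,2)=5$. For $x,y\ge2$ it follows that
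$$F(x,y)\ge xy+\lfloor x/2\rfloor\lfloor y/2\rfloor\ge\tfrac{10}{9}xy,\qquad F(x,y)\ge\tfrac x3F(2,y).$$
Together with (5), these give
$$\frac{R-1}{P}\ge\max\left\{\Big(\frac{10}{9}\Big)^{\lfloor k/2\rfloor},\ \frac{R(3,t)-1}{3(t-1)}\right\}.$$
The right side tends to infinity, since $R(3,t)=\Omega(t^2/\log t)$ [11].

For $k=2$, the same estimate on $R(3,t)$ gives $\eta=O(t)=o(R)$. For $k\ge3$, we have
$$\eta\le40k^2t^2,\qquad R-1\ge2^{k-3}\big(R(3,3,t)-1\big).$$
Alon and Rödl [1] proved $R(3,3,t)\ge t^{3-o(1)}$, so again $\eta=o(R)$.

**Part 4.** For $(t,t)$, we have $P-1+\eta\le161t(t-2)$. This is less than $2^{t/2}-2$ for $t\ge36$, and Erdős's classical bound gives $R>2^{t/2}$.

For triangles, $P-1+\eta\le2^k-1+120k^2$. This is less than $(3^k-1)/2$ for $k\ge10$, and Schur's classical bound gives $R-2\ge(3^k-1)/2$. ∎

## References

1. N. Alon and V. Rödl, Sharp bounds for some multicolor Ramsey numbers, *Combinatorica* 25 (2005).
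2. S. A. Burr, P. Erdős and L. Lovász, On graphs of Ramsey type, *Ars Combin.* 1 (1976), 167–190.
3. I. Casas-Rocha, B. Snyder and Z.-X. Song, The minimum degree of $(K_s,K_t)$-co-critical graphs, arXiv:2311.04800.
4. D. Chakraborti and P.-S. Loh, Minimizing the numbers of cliques and cycles of fixed size in an $F$-saturated graph, *European J. Combin.* 90 (2020).
5. G. Chen, M. Ferrara, R. J. Gould, C. Magnant and J. Schmitt, Saturation numbers for families of Ramsey-minimal graphs, *J. Comb.* 2 (2011), 435–455.
6. A. N. Day, Saturated graphs of prescribed minimum degree, *Combin. Probab. Comput.* 26 (2017), 201–207.
7. J. Fox, A. Grinshpun, A. Liebenau, Y. Person and T. Szabó, On the minimum degree of minimal Ramsey graphs for multiple colours, *J. Combin. Theory Ser. B* 120 (2016); arXiv:1502.02881.
8. A. Galluccio, M. Simonovits and G. Simonyi, On the structure of co-critical graphs, in *Graph Theory, Combinatorics, and Algorithms*, Wiley, 1995, 1053–1071.
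9. H. Guo and L. Warnke, Packing nearly optimal Ramsey $R(3,t)$ graphs, *Combinatorica* 40 (2020).
10. D. Hanson and B. Toft, Edge-colored saturated graphs, *J. Graph Theory* 11 (1987), 191–196.
11. J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, *Random Structures Algorithms* 7 (1995).
12. J. Nešetřil and V. Rödl, Partitions of finite relational and set systems, *J. Combin. Theory Ser. A* 22 (1977); and Ramsey classes of set systems, ibid. 34 (1983).
13. Z.-X. Song, On the size of $(K_{t_1},\dots,K_{t_k})$-co-critical graphs, arXiv:2608.07422.
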